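\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem, numberwithin=section]{theorem}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}
\declaretheorem[name=Corollary, sibling=theorem]{corollary}
\declaretheorem[name=Conjecture, sibling=theorem]{conjecture}
\declaretheorem[name=Remark, sibling=theorem, style=remark]{remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\let\le\leqslant
\let\ge\geqslant

\title{Short Proofs of Optimal List Recoloring for\\
Subcubic Graphs and Complete Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each vertex $v$ of a graph $G$ a list of at least $d(v)+2$ colors.
De Meyer proved that if $G$ is subcubic or complete multipartite, then any proper coloring from these lists can be turned into any other by at most $n(G)+\mu(G)$ single-vertex recolorings, where $n(G)$ is the order of $G$ and $\mu(G)$ its matching number.
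We derive both theorems from one elementary recoloring lemma.
For each class, a short counting argument finds a place to apply the lemma, and no division into cases is needed.
The only outside result used is Hall's theorem, and only for subcubic graphs.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one moves between the solutions of a combinatorial problem by small changes, and asks how many changes are needed.
Here the solutions are list colorings.
A \emph{list-assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colors, and an \emph{$L$-coloring} picks a color from each list so that adjacent vertices get different colors.
A \emph{step} passes from one $L$-coloring to another by changing the color of one vertex.
The $L$-colorings and the steps are the vertices and edges of the \emph{recoloring graph} $C_L(G)$, which is written $C_k(G)$ when all lists equal $\{1,\dots,k\}$.

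For $k\ge\Delta(G)+2$, the graph $C_k(G)$ is connected~\cite{Jerrum}, and Cereceda~\cite{Cereceda} gave a quadratic bound on its diameter.
Cambie, Cames van Batenburg and Cranston~\cite{CCC} obtained the linear bound $n(G)+2\mu(G)$, even for lists of size $d(v)+2$.
They proposed the following sharper bound, which for every graph is attained by some choice of lists.

\begin{conjecture}[Cambie et al.~\cite{CCC}]\label{conj}
If $|L(v)|\ge d(v)+2$ for all $v\in V(G)$, then $\diam(C_L(G))\le n(G)+\mu(G)$.
\end{conjecture}

They verified it for lists of size at least $2d(v)+1$, and for several classes including complete bipartite graphs.
Cames van Batenburg recently disproved the conjecture~\cite{CvBlarge}, and then showed that it fails for every maximum degree $\Delta\ge4$~\cite{CvBstab}.
It does hold for the two classes below, by theorems of De Meyer~\cite{DM}.
The purpose of this paper is to give simpler proofs of these two theorems.

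Both proofs use the same recoloring sequence (Lemma~\ref{lem:shift}).
Given an independent set $K$, we move aside the vertices that keep $K$ from its target colors, give $K$ its target colors, and then do the same for vertices that were waiting only for $K$.
Special cases of this sequence occur in~\cite{DM}, where $K$ is a single vertex or the third largest part of a complete multipartite graph.
The minimal counter-example framework is also that of~\cite{DM}.
What is new is the choice of $K$, which lets this one sequence replace the other reductions.

\smallskip\noindent
\textbf{Subcubic graphs.}
A graph is \emph{subcubic} if no vertex has more than three neighbors.

\begin{restatable}[De Meyer]{theorem}{subcubic}\label{thm:subcubic}
If $G$ is subcubic and $|L(v)|\ge d(v)+2$ for all $v\in V(G)$, then $\diam(C_L(G))\le n(G)+\mu(G)$.
\end{restatable}

The proof in~\cite{DM}, like its adaptation to larger degrees in~\cite[Lemma~4]{CvBstab}, considers the subgraph induced by the vertices that have a given color in one of the two colorings.
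It has separate arguments for components with one, two, and at least three vertices.
The last of these builds a minimum vertex cover without leaves, applies K\H{o}nig's theorem, and processes the cover vertex by vertex while tracking the changes to both colorings.
We keep one idea from these proofs: a vertex that sees a repeated color in each of the two colorings has a free color.
A comparison of indegrees and outdegrees, followed by Hall's theorem, then produces $K$ directly from the two given colorings.

\smallskip\noindent
\textbf{Complete multipartite graphs.}
A graph is \emph{complete multipartite} if its vertices can be split into \emph{parts} so that two vertices are adjacent exactly when they lie in different parts.

\begin{restatable}[De Meyer]{theorem}{multipartite}\label{thm:multi}
If $G$ is complete multipartite and $|L(v)|\ge d(v)+2$ for all $v\in V(G)$, then $\diam(C_L(G))\le n(G)+\mu(G)$.
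\end{restatable}

The saving is larger for this theorem.
The proof in~\cite{DM}, the only one we know of, has ten lemmas.
It distinguishes whether some part contains at least half of the vertices, and if none does, it bounds the number of colors in use by $\frac23n(G)$ through a study of the colors used once or twice.
Instead, we group together the vertices that share a color in either coloring, and choose $K$ among these groups by averaging.
The sizes of the parts and the total number of colors play no role.

\smallskip
For both classes, the lower bound $\diam(C_k(G))\ge n(G)+\mu(G)$ holds whenever $k\ge\Delta(G)+2$.
This is due to Cambie et al.~\cite{CCC} for subcubic graphs, and to Zeven for complete multipartite graphs (see~\cite[Section~1]{DM}).
We quote these lower bounds only to recall the following consequence.

\begin{corollary}[De Meyer~\cite{DM}]
If $G$ is subcubic or complete multipartite, then $\diam(C_k(G))=n(G)+\mu(G)$ for all $k\ge\Delta(G)+2$.
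\end{corollary}

\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the notation and the recoloring lemma.
Sections~\ref{sec:sub} and~\ref{sec:multi}, which are independent of each other, deduce Theorems~\ref{thm:subcubic} and~\ref{thm:multi}.

\section{Preliminaries}\label{sec:prelim}

\noindent
\textit{Basic notation.}
Graphs are finite and simple.
We write $N(v)$ for the neighborhood of a vertex $v$, $d(v)$ for its degree, $n(G)$ for the number of vertices of $G$, and $G[S]$ for the subgraph induced by $S$.

\medskip\noindent
\textit{Matchings.}
The \emph{matching number} $\mu(G)$ is the largest number of pairwise disjoint edges in $G$.
Clearly $\mu(G[S])+\mu(G-S)\le\mu(G)$ for every $S\subseteq V(G)$.
Hall's theorem~\cite{Hall} states that if $K$ and $W$ are disjoint vertex sets and every $T\subseteq K$ has at least $|T|$ neighbors in $W$, then there is a matching of size $|K|$ between $K$ and $W$.

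\medskip\noindent
\textit{Colorings.}
Let $\alpha$ and $\beta$ be $L$-colorings of $G$, and let $\dist(\alpha,\beta)$ be their distance in $C_L(G)$.
A color of $L(v)$ is \emph{free} for $v$ if it lies outside $\alpha(N(v))\cup\beta(N(v))$.

The \emph{color-shift digraph}~\cite{CCC} has vertex set $V(G)$, and has an arc from $u$ to $v$ when $uv\in E(G)$ and $\beta(u)=\alpha(v)$.
Such an arc says that $v$ holds the color that $u$ is waiting for.
We write $N^+(v)$ and $N^-(v)$ for the sets of out-neighbors and in-neighbors of $v$, and $N^\pm(S)=\bigcup_{v\in S}N^\pm(v)$.
Note that
\begin{equation}\label{eq:mono}
\text{$\alpha$ equals $\beta(v)$ on all of $N^+(v)$,\quad and\quad $\beta$ equals $\alpha(v)$ on all of $N^-(v)$.}
\end{equation}
Exchanging $\alpha$ and $\beta$ reverses every arc.

\medskip\noindent
\textit{Minimal counter-example.}
A \emph{minimal counter-example} to either theorem is a pair $(G,L)$ that satisfies its hypotheses but not its conclusion, with $n(G)$ as small as possible.
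Such a graph has at least one vertex.
Both classes are closed under vertex deletion, so the theorem in question holds for $G-S$ whenever $S\neq\emptyset$.

\begin{lemma}\label{lem:shift}
Let $(G,L)$ be a minimal counter-example, and let $\alpha,\beta$ be any two $L$-colorings.
Let $K$ and $W$ be disjoint vertex sets, not both empty, such that $K$ is independent and $N^+(W)\subseteq K$.
For $u\in N^+(K)$, put
\[
K_u=K\cap N(u)\qquad\text{and}\qquad F_u=\alpha(K_u)\cup\beta(K_u)\cup\beta(W).
\]
If $|F_u|\le|K_u|+1$ for every $u\in N^+(K)$, then
\[
\dist(\alpha,\beta)\le n(G)+\mu(G)+|N^+(K)|-\mu(G[K\cup W]).
\]
\end{lemma}

\begin{proof}
Let $S=K\cup W$ and $U=N^+(K)$.
The set $U$ may meet $W$, but it is disjoint from the independent set $K$.
Starting from $\alpha$, give each $u\in U$ in turn a color of $L(u)$ that is neither in $F_u$ nor currently used on $N(u)\setminus K$.
This excludes at most $(|K_u|+1)+(d(u)-|K_u|)<|L(u)|$ colors, and the coloring stays proper since $\alpha(K_u)\subseteq F_u$.

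Now no vertex $s\in S$ has a neighbor $x\notin K$ of color $\beta(s)$.
For $x\in U$, this is because $\beta(s)\in F_x$.
For $x\notin U$, it is because $x$ still has color $\alpha(x)$ and $N^+(s)\subseteq K\cup U$.
We can therefore give the vertices of $K$, and after them the vertices of $W$, their colors in $\beta$.
After at most $|U|+|S|$ steps in total, we have a coloring $\gamma$ that agrees with $\beta$ on $S$.

For $x\notin S$, let $L'(x)=L(x)\setminus\beta(N(x)\cap S)$, so that $|L'(x)|\ge d_{G-S}(x)+2$.
The $L'$-colorings of $G-S$ are exactly the restrictions of the $L$-colorings of $G$ that agree with $\beta$ on $S$.
By minimality, at most $n(G)-|S|+\mu(G-S)$ further steps lead from $\gamma$ to $\beta$.
The lemma follows, as $\mu(G-S)\le\mu(G)-\mu(G[S])$.
\end{proof}

\section{Subcubic graphs}\label{sec:sub}

\subcubic*

Suppose that $(G,L)$ is a minimal counter-example, and take $\alpha,\beta$ with $\dist(\alpha,\beta)>n(G)+\mu(G)$.
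Call a vertex \emph{good} if it has a free color or at most one out-neighbor, and \emph{bad} otherwise.
A good vertex in $K$ will cost at most one extra step, so we look for a set $K$ of good vertices that can be matched into $W$.
The second half of the next proof is a standard use of Hall's theorem, familiar from crown reductions~\cite{CFJ}.

\begin{lemma}\label{lem:crown}
There is a nonempty set $W$ on which $\beta$ is constant, such that $K=N^+(W)$ is disjoint from $W$, contains only good vertices, and satisfies $\mu(G[K\cup W])\ge|K|$.
\end{lemma}

\begin{proof}
A bad vertex $v$ has at most one in-neighbor.
Otherwise, by~\eqref{eq:mono}, each of $\alpha$ and $\beta$ repeats a color on $N(v)$.
Together they then use at most $2d(v)-2<d(v)+2$ colors on $N(v)$, so $v$ has a free color.
In particular, bad vertices have larger outdegree than indegree, so the set $Y$ of good vertices is nonempty.
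Let $X=\{x\in V(G): N^+(x)\subseteq Y\}$.
Each bad vertex excludes at most one vertex from $X$, and hence $|X|\ge|Y|\ge|N^+(X)|$.

We can thus choose a smallest nonempty set $W\subseteq X$ with $|W|\ge|N^+(W)|$.
Let $K=N^+(W)\subseteq Y$.
Vertices with different colors in $\beta$ have disjoint out-neighborhoods, so some color class of $\beta$ in $W$ satisfies the same inequality.
By minimality, $\beta$ is constant on $W$.
So $W$ is independent, and therefore disjoint from $K$.
If some $T\subseteq K$ had fewer than $|T|$ neighbors in $W$, then deleting these neighbors would leave a proper subset $W'$ of $W$ with $|W'|>|K|-|T|\ge|N^+(W')|$, against minimality.
Hall's theorem now gives a matching of size $|K|$ between $K$ and $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
Take $W$ and $K$ from Lemma~\ref{lem:crown}, and let $\beta(W)=\{c\}$.
All of $K$ has color $c$ in $\alpha$, so $K$ is independent.
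Let $K_0$ be the set of vertices of $K$ that have a free color.
Starting from $\beta$, give each of them a free color, and call the resulting $L$-coloring $\beta'$.

We apply Lemma~\ref{lem:shift} to $\alpha$ and $\beta'$.
In their color-shift digraph, the vertices of $K_0$ have no out-neighbors, and all other out-neighborhoods are as before.
So we still have $N^+(W)=K$, and since the vertices of $K$ were good, we now have $|N^+(K)|\le|K|-|K_0|$.
Moreover, each set $F_u=\{c\}\cup\beta'(K_u)$ has size at most $|K_u|+1$.
This yields the contradiction
\[
\dist(\alpha,\beta)\le|K_0|+\dist(\alpha,\beta')
\le|K_0|+n(G)+\mu(G)+(|K|-|K_0|)-|K|=n(G)+\mu(G).\qedhere
\]
\end{proof}

\begin{remark}
The degree bound served only to ensure that $|L(v)|\ge 2d(v)-1$, and this condition passes from $L$ to $L'$ in Lemma~\ref{lem:shift}.
The same proof therefore gives~\cite[Lemma~4]{CvBstab}: the bound $n(G)+\mu(G)$ holds for every graph $G$ if $|L(v)|\ge\max\{d(v)+2,\,2d(v)-1\}$ for all $v$.
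\end{remark}

\section{Complete multipartite graphs}\label{sec:multi}

\multipartite*

Again suppose that $(G,L)$ is a minimal counter-example, and take $\alpha,\beta$ with $\dist(\alpha,\beta)>n(G)+\mu(G)$.
Say that two vertices $u$ and $v$ are \emph{linked} if $\alpha(u)=\alpha(v)$ or $\beta(u)=\beta(v)$.
The \emph{clusters} are the classes of the equivalence relation on $V(G)$ generated by the links.

\begin{lemma}\label{lem:cluster}
Every cluster $K$ lies within one part of $G$ and satisfies $|\alpha(K)\cup\beta(K)|\le|K|+1$.
Moreover, some cluster $K$ satisfies $|N^+(K)|+|N^-(K)|\le2|K|$.
\end{lemma}

\begin{proof}
Linked vertices are nonadjacent, so they lie in the same part.
Order a cluster $K$ so that each vertex after the first is linked to an earlier one.
The first vertex contributes at most two colors to $\alpha(K)\cup\beta(K)$, and each later vertex contributes at most one new color.

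By~\eqref{eq:mono}, the out-neighbors of any vertex lie in a single cluster.
Hence the sets $N^-(K)$, as $K$ ranges over the clusters, are pairwise disjoint.
By symmetry, so are the sets $N^+(K)$.
The last assertion follows from
\[
\sum_K\bigl(|N^+(K)|+|N^-(K)|\bigr)\le2n(G)=\sum_K2|K|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take a cluster $K$ with $|N^+(K)|+|N^-(K)|\le2|K|$.
Exchanging $\alpha$ and $\beta$ preserves the clusters and reverses the arcs, so we may assume that $|N^+(K)|\le|N^-(K)|$.
Let $W=N^-(K)$.
Since $K$ lies within one part, it is independent, and every vertex of $W\cup N^+(K)$ lies outside $K$ and is adjacent to all of $K$.
In particular,
\[
\mu(G[K\cup W])\ge\min\{|K|,|W|\}\ge|N^+(K)|.
\]
Each vertex of $W$ has an out-neighbor in the cluster $K$, and hence has all its out-neighbors there.
Thus $N^+(W)\subseteq K$ and $\beta(W)\subseteq\alpha(K)$.
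For every $u\in N^+(K)$ we then have $K_u=K$ and $F_u=\alpha(K)\cup\beta(K)$, so $|F_u|\le|K_u|+1$ by Lemma~\ref{lem:cluster}.
Lemma~\ref{lem:shift} now gives $\dist(\alpha,\beta)\le n(G)+\mu(G)$, a contradiction.
\end{proof}

\end{document}
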